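\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\<{\langle}
\def\>{\rangle}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mB{{\mathbb B}}
\def\mL{{\mathbb L}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\fb{{\mathfrak b}}
\def\fs{{\mathfrak s}}
\def\fc{{\mathfrak c}}
\def\sfb{{\mathsf b}}
\def\sfh{{\mathsf h}}
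\def\sfm{{\mathsf m}}
\allowdisplaybreaks

\begin{document}

\title[Diffusion approximation with measurable coefficients]{Diffusion approximation for multi-scale stochastic reaction-diffusion equations with white noise and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a fully coupled slow-fast system of stochastic reaction-diffusion equations in which the slow equation contains a term of size $\eps^{-1/2}$ and the fast equation is driven by space-time white noise. The coefficients are only bounded and measurable in the fast variable. We prove that the slow component converges to a homogenized equation with weak order $1/2$, for test functions with three derivatives. The order is $1$ when the singular term is absent. Both orders are optimal, and both hold uniformly in time when the slow equation is sufficiently damped. The noise of the limit equation is given by an explicit smooth factorization of its covariance.
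\end{abstract}

\maketitle

\section{Introduction}

Let $\cO=(0,L)$, let $H=L^2(\cO)$, and let $A$ be the Dirichlet Laplacian on $\cO$. For $\eps\in(0,1)$ and a damping parameter $\lambda\ge0$, consider the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dif X^\eps_t&=\big[(A-\lambda)X^\eps_t+F(X^\eps_t,Y^\eps_t)+\eps^{-1/2}B(X^\eps_t,Y^\eps_t)\big]\dif t+\Sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,\\
\dif Y^\eps_t&=\eps^{-1}\big[AY^\eps_t+G(X^\eps_t,Y^\eps_t)\big]\dif t+\eps^{-1/2}\dif W^2_t,
\end{aligned}\right.
\end{equation}
started from $(x_0,y_0)$. Here $F,G,\Sigma$ are the Nemytskii operators of functions $f,g,\sigma$ on $\mR^2$. The term $B$ is the Nemytskii operator of a function $b$, centered with respect to the invariant measure $\mu^x$ of the frozen equation
\begin{equation}\label{froz}
\dif Y_r=\big[AY_r+G(x,Y_r)\big]\dif r+\dif W_r,\qquad Y_0=y.
\end{equation}

For $B\equiv0$, the limit $\eps\to0$ is described by Khasminskii's averaging principle \cite{K}, which was extended to reaction-diffusion equations by Cerrai and Freidlin \cite{CF} and Cerrai \cite{Ce}. Rates of convergence for regular coefficients can be found in \cite{Br1,Br2,dF,GSX}. Less regular coefficients are considered in \cite{CZ,SXX}, and R\"ockner, Xie and Yang \cite{RXY} obtain rates under H\"older continuity in the fast variable.

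For $B\not\equiv0$, the singular term creates a new drift and a new noise in the limit. In finite dimensions this diffusion approximation goes back to Papanicolaou, Stroock and Varadhan \cite{PSV} and to Pardoux and Veretennikov \cite{PV}. Rates for H\"older coefficients are proved in \cite{RX}. Xie and Zhang \cite{XZ} recently made them uniform in time, for finite-dimensional systems with H\"older coefficients and an elliptic, ergodic limit. For the related small-mass limit of SPDEs, see \cite{BL}.

The closest earlier work is that of Xie and Yang \cite{XY}, who introduced \eqref{sys} with $\lambda=0$. Their Theorem 2.1 states that
$$
\sup_{t\le T}\big|\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)\big|\le C_T\,\eps^{1/2},\qquad \varphi\in C^4_b(H),\quad x_0,y_0\in L^8,
$$
where $\bar X$ solves a homogenized equation. The coefficients there are $C^4$ in the slow variable and H\"older in the fast one. Both noises are of trace class, and the fast noise satisfies a non-degeneracy condition. For the Laplacian, these two requirements on the fast noise exclude each other; see Remark \ref{rem}(i). Space-time white noise satisfies the non-degeneracy condition but is not of trace class.

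We prove the estimate for white noise in the fast equation, and strengthen it in the following ways.
\begin{itemize}
\item No continuity in the fast variable is required of $f,b,g$ or $\sigma$.
\item Three derivatives of $\varphi$ suffice, and the initial data may lie in $L^4\times L^2$. Lipschitz test functions are covered with a smaller rate.
\item The estimate is uniform on $[0,\infty)$ when $\lambda$ is large. The limit equation need not be elliptic.
\item The order improves to $1$ when $b\equiv0$, and both orders are attained.
\end{itemize}
We know of no earlier rate for such SPDEs with coefficients that are merely measurable in the fast variable, even for $b\equiv0$.

The usual proof applies It\^o's formula to the solution of a Poisson equation. This needs derivatives in the fast variable, and it produces terms containing $AX^\eps_t$, which is not a function. We instead cut the past into blocks of length $\eps$, and compare the fast motion with the frozen one on each block by Girsanov's theorem. The operator $A$ then enters through increments of the heat semigroup. Pathwise these increments are too large. We show that their averages are small, by combining the reversibility of \eqref{froz} with a \emph{spatial} smoothing property of the frozen semigroup (Lemma \ref{space}). Reversibility also gives a square root of the effective covariance that is smooth in the slow variable.

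Several ingredients come from elsewhere. The form of the limit is that of \cite{PSV,PV,XY}, and correctors built from conditional expectations go back to Kurtz \cite{Ku}. Girsanov's theorem is the classical tool for measurable drifts in the stochastic heat equation \cite{GP}, and the Gaussian smoothing in Lemma \ref{space} is in the spirit of \cite{ABLM}. Representing an averaged covariance by a white noise on an auxiliary space is the idea behind martingale measures \cite{EM}. Decay of derivatives as a route to estimates uniform in time is used in \cite{CDGOS,XZ}. The last step of the proof is Lindeberg's replacement argument.

Section 2 contains the assumptions and results. Section 3 studies the frozen semigroup and proves a priori estimates. Section 4 proves the main theorem. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $\eps$ or on time.

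\medskip
{\bf Notations:} We write $\|\cdot\|_p$ for the norm of $L^p(\cO)$, and $\|\cdot\|$, $\<\cdot,\cdot\>$ for the norm and scalar product of $H$. We put $\|x\|_{H^1}=\|x'\|$ for $x\in H^1_0$, and $\|x\|_{H^1}=\infty$ otherwise. Let
$$
e_n(\xi)=\sqrt{2/L}\,\sin(\pi n\xi/L),\quad \alpha_n=(\pi n/L)^2,\quad A_\lambda=A-\lambda,\quad S_t=e^{tA_\lambda},\quad V(y)=1+\|y\|.
$$
We fix a jointly Borel version of $(y,\xi)\mapsto y(\xi)$. For a random field $h$, scalar or Hilbert space valued, set $\|h\|_{p,q}=\big\|\xi\mapsto\|h(\xi)\|_{L^q(\Omega)}\big\|_p$.

Let $\mL=\bigcap_{p<\infty}L^p(\cO)$ with its Fr\'echet topology. A continuous map $\psi$ on $H$ is called \emph{$k$-smooth} if, for every $x\in H$, the map $h\mapsto\psi(x+h)$ has directional derivatives on $\mL$ up to order $k$ that are jointly continuous in the point and the directions. If the values of $\psi$ are functions on $\cO$, limits are taken in every $L^p$, $p<\infty$. The symbol $D$ always denotes differentiation in the slow variable. For $h=(h_1,\dots,h_k)$ put $h_I=\prod_{i\in I}h_i$ and
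$$
N(h)=\sum_\pi\prod_{I\in\pi}\|h_I\|,\qquad N_\xi(h)=\sum_\pi\prod_{I\in\pi}\big(|h_I(\xi)|+\|h_I\|\big).
$$
The sums run over the partitions $\pi$ of $\{1,\dots,k\}$, and both quantities equal $1$ for $k=0$.

\section{Assumptions and main results}

We make two assumptions.

\smallskip\noindent
{\bf (A1)} The functions $f,b,g,\sigma$ of $(a,z)\in\mR^2$ are Borel, and $C^4$ in $a$ for each $z$. They are bounded on $\mR^2$ together with their first four derivatives in $a$.

\smallskip\noindent
{\bf (A2)} $W^2$ is a cylindrical Wiener process on $H$. The slow noise is $W^1=\sum_nq_n\beta_n$, where $\sum_n\|q_n\|_\infty^2<\infty$ and the $\beta_n$ are independent Brownian motions, independent of $W^2$.

\smallskip
Taking $q_n$ proportional to $e_n$ covers every trace class covariance $Q_1$ considered in \cite{XY}. We write $q(\xi)=(q_n(\xi))_n\in\ell^2$, and $g_a=\p_ag$.

Let $\mu_0$ be the centered Gaussian measure on $H$ with covariance $\frac12(-A)^{-1}$. Define
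$$
u(a,z)=\int_0^zg(a,z')\dif z',\qquad U(x,y)=\int_\cO u(x(\xi),y(\xi))\dif\xi,\qquad
\rho^x(y)=\frac{e^{2U(x,y)}}{\mu_0(e^{2U(x,\cdot)})}.
$$
By Lemma \ref{semi} below, $\mu^x=\rho^x\mu_0$ is the invariant measure of \eqref{froz}, in which $W$ is cylindrical. Let $P^x_r$ be the semigroup of \eqref{froz}, and let $R^x_r=P^x_r-\mu^x$. For a function $\psi(x,y)$ we write
$$
\bar\psi(x)=\mu^x(\psi(x,\cdot)),\qquad P_r\psi(x,y)=P^x_r[\psi(x,\cdot)](y),\qquad R_r\psi=P_r\psi-\bar\psi.
$$
The singular coefficient is
\begin{equation}\label{B}
B(x,y)(\xi)=b(x(\xi),y(\xi))-\int_Hb(x(\xi),y'(\xi))\,\mu^x(\dif y').
\end{equation}
Under the centering condition of \cite{XY} the integral vanishes, and $B$ is the Nemytskii operator of $b$. This happens, for instance, when $b$ and $g$ are odd in $z$. We do not need that condition.

Set $B_r=R_rB$ and $\Psi=\int_0^\infty B_r\,\dif r$. On the Hilbert space
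$$
\cU=L^2(\mu_0;\ell^2)\oplus L^2(\mR_+\times H,\dif r\otimes\mu_0)
$$
let $\cW$ be a cylindrical Wiener process. The limit equation is
\begin{equation}\label{lim}
\dif\bar X_t=\big[A_\lambda\bar X_t+\fb(\bar X_t)\big]\dif t+\fs(\bar X_t)\dif\cW_t,\qquad\bar X_0=x_0.
\end{equation}
Its drift is $\fb=\bar F+\overline{D\Psi\,B}$. For $v\in\cU$ we set $(\fs(x)v)(\xi)=\<\fs(x)(\xi),v\>_\cU$, where
\begin{equation}\label{root}
\fs(x)(\xi)=\Big(\sqrt{\rho^x(y)}\,\sigma(x(\xi),y(\xi))\,q(\xi),\ \ 2\sqrt{\rho^x(y)}\,B_r(x,y)(\xi)\Big)\in\cU.
\end{equation}
Lemma \ref{coef} shows that \eqref{lim} has a unique mild solution, that \eqref{sys} has a weak solution which is unique in law, and that
\begin{equation}\label{cov}
\fs\fs^*=\overline{\Sigma Q_1\Sigma^*}+\overline{B\otimes\Psi}+\overline{\Psi\otimes B},
\end{equation}
where $Q_1$ is the covariance of $W^1$.

For a $k$-smooth $\varphi:H\to\mR$, let $[\varphi]_k$ be the least constant such that
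$$
|D^j\varphi(x)(h)|\le[\varphi]_k\,N(h),\qquad 1\le j\le k.
$$
It is finite if $\varphi\in C^k(H)$ has bounded derivatives. It is also finite for $\varphi(x)=\int_\cO\phi(x(\xi))\dif\xi$ when $\phi\in C^k(\mR)$ has bounded derivatives.

\begin{theorem}\label{main}
Assume {\bf (A1)} and {\bf (A2)}. There is a number $\lambda_*>0$, depending only on $L$ and the bounds in these assumptions, with the following property. For all $\lambda\ge0$, $x_0\in L^4$ and $y_0\in H$ there is a constant $C$ such that, for all $\eps\in(0,1)$, all $t\ge0$ and all $3$-smooth $\varphi$,
\begin{equation}\label{half}
\big|\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)\big|\le C\,e^{(\lambda_*-\lambda)^+t}\,[\varphi]_3\,\eps^{1/2}.
\end{equation}
If $b\equiv0$ and $\varphi$ is $4$-smooth, then
\begin{equation}\label{one}
\big|\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)\big|\le C\,e^{(\lambda_*-\lambda)^+t}\,[\varphi]_4\,\eps.
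\end{equation}
In particular, both estimates are uniform in $t\ge0$ when $\lambda\ge\lambda_*$. Neither power of $\eps$ can be improved.
\end{theorem}

\begin{corollary}\label{wass}
In the same setting, the $1$-Wasserstein distance on $H$ between the laws of $X^\eps_t$ and $\bar X_t$ is at most $Ce^{(\lambda_*-\lambda)^+t}\eps^{1/8}$.
\end{corollary}

\begin{remark}\label{rem}
(i) Let $\lambda_{2,n}$ be the eigenvalues of the covariance $Q_2$ of the fast noise. In \cite[Section 2]{XY} it is assumed that $\sum_n\lambda_{2,n}<\infty$ and that, for some $p\ge3/4$,
$$
\int_0^T\Big(\sup_n\frac{2\alpha_n}{\lambda_{2,n}(e^{2\alpha_nt}-1)}\Big)^p\dif t<\infty.
$$
Integrating only over $t\le1/\alpha_n$ gives $\lambda_{2,n}\ge c\,\alpha_n^{1-1/p}\ge c\,\alpha_n^{-1/3}$ for large $n$. For the Laplacian this means $\lambda_{2,n}\ge c\,n^{-2/3}$, which is not summable. So those hypotheses can hold only for other operators $A$. For white noise the integral is finite for every $p<1$.

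(ii) In \cite{XY} the new diffusion coefficient is specified only through its covariance, although its derivatives are used in the proof. A square root of a smooth degenerate covariance need not be smooth, and \eqref{root} removes this difficulty. Also, \eqref{cov} contains $\overline{\Sigma Q_1\Sigma^*}$, which in general differs from the operator $\bar\Sigma Q_1\bar\Sigma^*$ with $\bar\Sigma^2=\overline{\Sigma^*\Sigma}$ written in \cite{XY}.

(iii) The proof uses that $A$ is the Laplacian on an interval and that the fast noise is white. We do not treat other operators, colored fast noise, or white noise in the slow equation. We do not claim that the exponent $1/8$ is optimal.
\end{remark}

\section{Preliminaries and a priori estimates}

\subsection{Preliminaries}

The operators $S_t$ and $A_\lambda S_t$ have integral kernels. If these kernels are replaced by their absolute values, the resulting operators on $L^p$, $1\le p\le\infty$, have norms at most
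\begin{equation}\label{heat}
C_Le^{-(\lambda+\alpha_1)t}\qquad\text{and}\qquad Ct^{-1}e^{-\alpha_1t/2},
\end{equation}
respectively, where $C_L$ depends only on $L$.

Let $K_s$ be integral operators whose absolute kernels have norm at most $\kappa_s$ on $L^p$. The Burkholder--Davis--Gundy inequality at each $\xi$, followed by Minkowski's inequality, gives for $2\le p\le\infty$ and $2\le q<\infty$
\begin{equation}\label{bdg}
\Big\|\int_0^tK_s\zeta_s\,\dif\cW_s\Big\|_{p,q}^2\le C_q\int_0^t\kappa_s^2\,\|\zeta_s\|_{p,q}^2\,\dif s.
\end{equation}
The same holds for integrals against $W^1$. We also have $\big\|\|h\|_p\big\|_{L^q(\Omega)}\le\|h\|_{p,q}$ for $q\ge p$. Together with H\"older's inequality, this gives
\begin{equation}\label{hold}
\|N_\cdot(h_1,\dots,h_k)\|_{p,q}\le C\prod_i\|h_i\|_{p_i,q_i}\quad\text{if}\quad\sum_i\frac1{p_i}=\frac1p\le\frac12,\ \ \sum_i\frac1{q_i}=\frac1q\le\frac12.
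\end{equation}

Let $Z_r=e^{rA}y+\int_0^re^{(r-r')A}\dif W_{r'}$. Since $G$ is bounded, \eqref{froz} has a weak solution, unique in law. Its law on $[0,r]$ is that of $Z$ weighted by $e^{\ell_r(x)}$, where
\begin{equation}\label{gir}
\ell_r(x)=\int_0^r\<G(x,Z_{r'}),\dif W_{r'}\>-\frac12\int_0^r\|G(x,Z_{r'})\|^2\dif r'.
\end{equation}
We write $\mE^{x,y}$ for the corresponding expectation. The mild formulation gives
\begin{equation}\label{lyap}
\big(\mE^{x,y}V(Y_r)^q\big)^{1/q}\le e^{-\alpha_1r}V(y)+C_q.
\end{equation}
Let $\mB$ be the space of Borel functions $\chi$ on $H$ with $|\chi|_\mB=\sup|\chi|/V<\infty$.

\begin{lemma}\label{semi}
The semigroup $P^x_r$ is symmetric on $L^2(\mu^x)$. For $\chi\in\mB$, the maps $x\mapsto\mu^x(\chi)$ and $x\mapsto R^x_r\chi(y)$ are $4$-smooth, and for $0\le j\le4$ and $r\ge0$,
\begin{equation}\label{dec}
|D^j\mu^x(\chi)(h)|\le C|\chi|_\mB N(h),\qquad|D^jR^x_r\chi(y)(h)|\le Ce^{-cr}V(y)|\chi|_\mB N(h).
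\end{equation}
Leibniz's rule applies when $\chi$ also depends smoothly on $x$, with derivatives bounded in $\mB$. In particular,
\begin{equation}\label{first}
D(P_r\psi)(x,y)h=\mE^{x,y}\Big[D\psi(x,Y_r)h+\psi(x,Y_r)\int_0^r\<g_a(x,Y_{r'})h,\dif W_{r'}\>\Big].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Symmetry.} If $g$ is Lipschitz in $z$, then $G(x,\cdot)$ is the Lipschitz gradient of $U(x,\cdot)$. Symmetry with respect to $e^{2U}\mu_0$ is then classical \cite[Section 8.6]{DZ}. In general, mollify $g$ in $z$. The potentials $U$ converge pointwise and are bounded by $C\|y\|$. The densities $e^{\ell_r}$ converge in $L^2(\Omega)$, because $Z_r(\xi)$ has a density for $r>0$ and $\xi\in\cO$. Hence symmetry passes to the limit.

\emph{Mixing.} Let $\nu$ be the law of $Z_1$ started from $0$. Since $e^Ay=\int_0^1e^{(1-r)A}e^{rA}y\,\dif r$, both the initial condition and the drift can be removed by a Girsanov shift of norm at most $\|y\|+C$. By the Cauchy--Schwarz inequality, $\nu(\Gamma)\le C_nP^x_1(y,\Gamma)^{1/2}$ for all Borel sets $\Gamma$ when $\|y\|\le n$. Either $\Gamma$ or its complement has $\nu$-measure at least $1/2$. Therefore
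$$
\sup_\Gamma|P^x_1(y,\Gamma)-P^x_1(y',\Gamma)|\le1-c_n\qquad\text{for }\|y\|,\|y'\|\le n.
$$
By Harris' theorem \cite{HM,HMS}, this bound and the Lyapunov bound \eqref{lyap} imply $|R^x_k\chi|_\mB\le Ce^{-ck}|\chi|_\mB$ for integers $k$, with $C,c$ depending only on the constants in the two bounds. This proves \eqref{dec} for $j=0$, uniformly in $x$.

\emph{Derivatives.} We have $|D^jU(x,y)(h)|\le C\|y\|\,\|h_1\cdots h_j\|$. Fa\`a di Bruno's formula and Fernique's theorem give
\begin{equation}\label{rho}
|D^j\rho^x(y)(h)|+|D^j\sqrt{\rho^x(y)}\,(h)|\le Ce^{C\|y\|}N(h),
\end{equation}
and the first bound in \eqref{dec} follows. Similarly, for $r\le1$ every moment of $D^j\ell_r(x)(h)$ is of order $\|h_1\cdots h_j\|$. Differentiating $\mE[\chi(Z_r)e^{\ell_r(x)}]$ proves the second bound for $r\le1$. Dominated convergence in these two representations gives the continuity of the derivatives, Leibniz's rule and \eqref{first}.

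For $r>1$, write $R^x_r=(R^x_1)^{\lfloor r\rfloor}R^x_{r-\lfloor r\rfloor}$. Its $j$-th derivative is a sum of at most $(r+1)^j$ products, each with at most $j$ differentiated factors. The other factors form at most $j+1$ runs, of total length at least $r-j-1$. Applying the mixing estimate to each run proves \eqref{dec}, after decreasing $c$.
\end{proof}

\begin{lemma}\label{coef}
The maps $B(\cdot,y)$, $B_r(\cdot,y)$, $\bar F$ and $\fs$ are $4$-smooth, and $\fb$ is $3$-smooth. Up to these orders,
\begin{equation}\label{cb}
|D^j\fc(x)(h)(\xi)|\le CN_\xi(h),\qquad|D^jB_r(x,y)(h)(\xi)|\le Ce^{-cr}V(y)N_\xi(h),
\end{equation}
for $\fc\in\{B(\cdot,y),\bar F,\fs,\fb\}$. Equation \eqref{lim} has a unique mild solution, \eqref{sys} has a weak solution which is unique in law, and \eqref{cov} holds.
\end{lemma}

\begin{proof}
The function $B_r(x,y)(\xi)$ is $R^x_r[b(a,\cdot(\xi))](y)$ evaluated at $a=x(\xi)$. A derivative falling on $a$ produces a factor $h_i(\xi)$, and the derivatives falling on $R^x_r$ are bounded by \eqref{dec}. This proves the bound for $B_r$. The same argument applies to $B$ and $\bar F$. The bound for $\fs$ then follows from \eqref{rho} and Fernique's theorem.

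The derivatives of $D\Psi\,B$ are sums of terms $D^{i+1}\Psi\big(D^{|I|}B((h_l)_{l\in I}),(h_l)_{l\notin I}\big)$. By the bounds on $\Psi$ and $B$, each is at most $CV(y)N_\xi(h)$. Averaging with \eqref{rho} gives the bound for $\fb$.

Taking $j\le1$, we see that $B(\cdot,y)$ and $\fb$ are bounded and Lipschitz on $H$. So is $\fs$, in the Hilbert--Schmidt norm. Hence \eqref{lim} is well posed. For \eqref{sys}, first take $G=0$. Then $Y^\eps$ is an Ornstein--Uhlenbeck process, and the slow equation has adapted Lipschitz coefficients. Girsanov's theorem adds or removes the bounded drift $G$.

Finally, symmetry gives
$$
4\int_0^\infty\overline{B_r\otimes B_r}\,\dif r=4\int_0^\infty\overline{B\otimes B_{2r}}\,\dif r=2\,\overline{B\otimes\Psi}=2\,\overline{\Psi\otimes B},
$$
which proves \eqref{cov}.
\end{proof}

\subsection{Spatial regularity}

The function $\xi\mapsto B(x,y)(\xi)$ is merely bounded. The next lemma shows that the frozen semigroup gives it one derivative, in a Besov sense. Put $U_a(x,y)(\xi)=\p_au(x(\xi),y(\xi))$, so that $DU(x,y)h=\<U_a(x,y),h\>$.

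\begin{lemma}\label{space}
For $x\in H^1_0$ and $\theta,\tau\in(0,1]$,
\begin{align}
\Big(\int_H\|(S_\tau-1)B_\theta(x,y)\|^2\mu^x(\dif y)\Big)^{1/2}&\le C\sqrt\tau\,\theta^{-3/4}(1+\|x\|_{H^1}),\label{sp1}\\
\Big(\int_H\|R_\theta U_a(x,y)\|_{H^1}^2\,\mu^x(\dif y)\Big)^{1/2}&\le C\theta^{-1/2}(1+\|x\|_{H^1}).\label{sp2}
\end{align}
\end{lemma}

\begin{proof}
In this proof $|\cdot|_*$ is the norm of $L^2(\mu^x)$. For $s\in(0,1]$ put $d(\xi)=\min(\xi,L-\xi)$ and $l=l_s(\xi)=\min(d(\xi),\sqrt s)$.

\emph{Step 1: the variance.} The variance of $Z_s(\xi)$ is
$$
v_s(\xi)=\sum_n\frac{1-e^{-2\alpha_ns}}{2\alpha_n}e_n(\xi)^2=\frac{\xi(L-\xi)}{2L}-\sum_n\frac{e^{-2\alpha_ns}}{2\alpha_n}e_n(\xi)^2.
$$
We claim that
\begin{equation}\label{var}
v_s\ge c\,l,\qquad|v_s'|\le C,\qquad|v_s''|\le C/l.
\end{equation}
For the first bound take $n_0=\lceil L/l\rceil$. For $n\ge n_0$ we have $\alpha_ns\ge\pi^2$, and
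$$
\sum_{n_0\le n<2n_0}\sin^2(\pi n\xi/L)\ge\frac{n_0}2-\frac L{4d(\xi)}\ge\frac{n_0}4.
$$
Thus $v_s\ge c/n_0\ge cl$. The second bound follows by Abel summation, since the partial sums of $\sum_nn^{-1}\sin(n\vartheta)$ are uniformly bounded. The third follows from $\sum_ne^{-2\alpha_ns}\le Cs^{-1/2}$.

\emph{Step 2: a representation.} Let $k:\mR\to\mR$ be bounded and Borel, or Lipschitz. Set $\iota=0$ in the first case and $\iota=1/2$ in the second. Constants may depend on $\|k\|_\infty$ or on the Lipschitz constant, respectively. Let $\cN(m,v)$ be the mean of $k$ under the normal law with mean $m$ and variance $v$. Differentiating the Gaussian density gives
\begin{equation}\label{gauss}
|\p_m^i\p_v^j\cN|\le Cv^{\iota-i/2-j}\qquad(i\ge1).
\end{equation}

Fix $\xi\in\cO$. The process $m_r=(e^{(\theta-r)A}Y_r)(\xi)$ has drift $(e^{(\theta-r)A}G(x,Y_r))(\xi)$ and quadratic variation $v_\theta(\xi)-v_{\theta-r}(\xi)$. Since $\p_v\cN=\frac12\p_m^2\cN$, It\^o's formula for $\cN(m_r,v_{\theta-r}(\xi))$ yields
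\begin{equation}\label{duh}
P^x_\theta[k(\cdot(\xi))](y)=\cN(e^{\theta A}y(\xi),v_\theta(\xi))+\int_0^\theta P^x_{\theta-s}\big[J_{s,1,G(x,\cdot)}(\xi)\big](y)\,\dif s,
\end{equation}
where
$$
J_{s,\vartheta,\zeta}(\xi)(y)=\p_m\cN\big(\vartheta\,e^{sA}y(\xi),v_s(\xi)\big)\,\big(e^{sA}\zeta(y)\big)(\xi).
$$
This is first obtained for continuous $k$. It extends to bounded Borel $k$, since both sides integrate $k$ against finite signed measures. The number $\cN(0,v_\theta(\xi))$ does not depend on $y$, so it disappears on centering:
\begin{equation}\label{rep}
R^x_\theta[k(\cdot(\xi))]=R^x_0\int_0^1J_{\theta,\vartheta,\mathrm{id}}(\xi)\,\dif\vartheta+\int_0^\theta R^x_{\theta-s}J_{s,1,G(x,\cdot)}(\xi)\,\dif s.
\end{equation}
The operators $R^x_r$ are contractions of $L^2(\mu^x)$.

\emph{Step 3: derivatives in $\xi$.} Let $J$ be either of the two types of function in \eqref{rep}. A Gaussian computation under $\mu_0$, together with \eqref{rho}, gives for $j=1,2$ and $q<\infty$
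$$
\|\p_\xi^je^{sA}y(\xi)\|_{L^q(\mu^x)}\le C\Big(\sum_n\alpha_n^{j-1}e^{-2\alpha_ns}\Big)^{1/2}\le Cs^{1/4-j/2}\le Cl^{1/2-j}.
$$
The heat kernel bounds and the boundary condition give
$$
|\p_\xi^je^{sA}\zeta(\xi)|\le C\|\zeta\|_\infty\,s^{-1/2}\,l^{1-j},\qquad j=0,1,2.
$$
Moreover $\|y\|_\infty$ has moments of all orders under $\mu^x$, uniformly in $x$. By \eqref{var} and \eqref{gauss}, the factor $\p_m\cN$ is of size $l^{\iota-1/2}$, and each of the first two derivatives in $\xi$ costs a factor $l^{-1}$. Hence
\begin{equation}\label{Jb}
|\p_\xi^jJ(\xi)|_*\le Cs^{-1/2}\,l^{\iota+1/2-j},\qquad j=0,1,2.
\end{equation}

\emph{Step 4: proof of \eqref{sp2}.} Take $k=\p_au(a,\cdot)$, which is Lipschitz uniformly in $a$. Let $\kappa(a,\xi)$ be the left side of \eqref{rep}. By \eqref{Jb},
$$
|\kappa(a,\xi)|_*\le C\theta^{-1/2}d(\xi),\qquad|\p_\xi\kappa(a,\xi)|_*\le C\theta^{-1/2}.
$$
Also $\kappa$ is Lipschitz in $a$ for $|\cdot|_*$, uniformly in $\xi$ and $\theta$, since $|\p_a^2u(a,z)|\le C|z|$. So $\xi\mapsto\kappa(x(\xi),\xi)$ belongs to $H^1_0(\cO;L^2(\mu^x))$, with the bound \eqref{sp2}.

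\emph{Step 5: proof of \eqref{sp1}.} Now take $k=b(a,\cdot)$. Extend $J$, $\kappa(a,\cdot)$ and $B_\theta$ to odd $2L$-periodic functions of $\xi$, and $x$ to an even $2L$-periodic function. Then $B_\theta(\xi)=\kappa(x(\xi),\xi)$ on $\mR$. Let $\delta_zJ(\xi)=J(\xi+z)+J(\xi-z)-2J(\xi)$. By \eqref{Jb} with $j=0,2,1$ respectively, uniformly in $a$,
$$
|\delta_zJ(\xi)|_*\le Cs^{-1/2}\times
\begin{cases}
|z|^{1/2},&d(\xi)\le2|z|,\\
z^2d(\xi)^{-3/2},&2|z|<d(\xi)\le\sqrt s,\\
|z|s^{-1/4},&d(\xi)>\max(2|z|,\sqrt s).
\end{cases}
$$
The right side has $L^2(\cO)$ norm at most $C|z|s^{-3/4}$. Since $\kappa$ is uniformly Lipschitz in $a$, replacing $x(\xi\pm z)$ by $x(\xi)$ costs at most $C|z|\,\|x\|_{H^1}$ in $L^2(\cO)$. Thus \eqref{rep} gives
$$
\big\||\delta_zB_\theta|_*\big\|\le C|z|\,(\theta^{-3/4}+\|x\|_{H^1}).
$$
Finally, $(e^{\tau A}-1)B_\theta=\frac12\int_\mR p_\tau(z)\,\delta_zB_\theta\,\dif z$, where $p_\tau$ is the heat kernel on $\mR$. The damping factor $e^{-\lambda\tau}$ contributes at most $C\tau$. This proves \eqref{sp1}.
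\end{proof}

\subsection{Moment estimates}

From now on $(X,Y)$ denotes the solution of \eqref{sys}, except under $\mE^{x,y}$, where $Y$ is the frozen process. Constants may depend on $\lambda$, $\|x_0\|_4$ and $\|y_0\|$. As in \eqref{lyap}, all moments of $V(Y_t)$ are bounded uniformly in $t$ and $\eps$. By \eqref{bdg}, $X_t\in\mL$ almost surely for $t>0$.

The exponential rates $c$ below arise from the one in \eqref{dec} by finitely many reductions. Fix $\gamma\in(0,1]$ smaller than $\alpha_1/2$ and than half of each of them, and put
$$
\{\phi\}_T=\int_0^Te^{-\gamma(T-t)}\phi(t)\,\dif t.
$$
If $\phi\ge0$ vanishes on $(-\infty,0]$, then
\begin{equation}\label{shift}
\{\phi(\cdot-j\eps)\}_T\le e^{\gamma j}\{\phi\}_T.
\end{equation}
For $s>0$ define
$$
\varpi_s=\sqrt\eps+\int_0^\eps\|A_\lambda S_\tau X_s\|_4\,\dif\tau,\qquad\omega(s)=(\mE\varpi_s^4)^{1/4}.
$$
Note that $\sup_{\tau\le\eps}\|(S_\tau-1)X_s\|_4\le\varpi_s$.

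\begin{lemma}\label{osc}
We have $\sup_T\{\omega^2\}_T\le C\eps$.
\end{lemma}

\begin{proof}
We treat the three terms of the mild formulation of $X_s$ separately. By \eqref{heat}, the initial condition contributes at most $C\log(1+\eps/s)$ to $\varpi_s$. The square of this function has integral $C\eps$ over $(0,\infty)$.

By \eqref{heat} and \eqref{bdg}, $A_\lambda S_\tau$ applied to the stochastic convolution has $\|\cdot\|_{4,4}$ norm at most $C\tau^{-1/2}$. So this term contributes at most $C\sqrt\eps$ to $\omega(s)$.

The drift term $I_s=\int_0^sS_{s-s'}(F+\eps^{-1/2}B)\,\dif s'$ contributes at most $\eps\|A_\lambda I_s\|_4$. We use maximal regularity \cite[Theorem IV.9.1]{LSU}: on a time interval of length at most $2$, the solution of $\p_tI=A_\lambda I+\zeta$ with zero initial and boundary data satisfies $\|A_\lambda I\|_{L^4}\le C\|\zeta\|_{L^4}$ in space-time. Apply this to the part of $I_s$ with $s'\ge n-1$, and apply \eqref{heat} to the rest. We obtain the pathwise bound $\int_n^{n+1}\|A_\lambda I_s\|_4^4\,\dif s\le C\eps^{-2}$ for every integer $n\ge0$. Jensen's inequality and summation over $n$ finish the proof.
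\end{proof}

For a Borel function $\psi(x,y)$, let $|\psi|_1$ be the least $K$ such that, for $x,x'\in\mL$,
$$
|\psi(x,y)|\le KV(y),\qquad|\psi(x,y)-\psi(x',y)|\le KV(y)\|x-x'\|_4.
$$
If $\psi(\cdot,y)$ is $2$-smooth, let $|\psi|_2$ be the least $K$ such that
$$
|\psi|\le KV(y),\qquad|D\psi\,h|\le KV(y)\|h\|,\qquad|D^2\psi(h,h')|\le KV(y)\|h\|_4\|h'\|_4.
$$
By Lemma \ref{semi},
\begin{equation}\label{Rn}
|R_r\psi|_i\le Ce^{-cr}|\psi|_i,\qquad|\bar\psi|_i\le C|\psi|_i,\qquad i=1,2.
\end{equation}
For an $H$-valued path $(h_r)_{r\le1}$ adapted to the frozen process, set
\begin{equation}\label{resp}
\mathcal J\psi(x,y)[h]=\mE^{x,y}\Big[D\psi(x,Y_1)h_1+\psi(x,Y_1)\int_0^1\<g_a(x,Y_r)h_r,\dif W_r\>\Big].
\end{equation}
We shall use the two paths
$$
\sfh(z)_r=(S_{\eps r}-1)z,\qquad\sfb^\eps_r=\int_0^rS_{\eps(r-r')}B(x,Y_{r'})\,\dif r'.
$$
The second definition also makes sense for $\eps=0$.

\begin{lemma}[One block]\label{block}
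Let $s>0$, and write $\mE_s=\mE[\,\cdot\,|\cF_s]$, $x=X_s$, $y=Y_s$ and $\varpi=\varpi_s$. Then
\begin{align}
&\big|\mE_s\psi(X_{s+\eps},Y_{s+\eps})-P_1\psi(x,y)\big|\le C|\psi|_1V(y)\varpi,\label{b1}\\
&\big|\mE_s\psi(X_{s+\eps},Y_{s+\eps})-P_1\psi(x,y)-\mathcal J\psi(x,y)[\sfh(x)+\sqrt\eps\,\sfb^\eps]\big|\le C|\psi|_2V(y)\varpi^2.\label{b2}
\end{align}
Suppose that $\Lambda(x',y')$ is a linear functional on $H$, with $|\Lambda(x',y')z|\le KV(y')\|z\|$ and $|\Lambda z|_1\le K\|z\|_4$. Then
\begin{equation}\label{b3}
\big|\mE_s\big[\Lambda(X_{s+\eps},Y_{s+\eps})(X_{s+\eps}-S_\eps x)\big]-\sqrt\eps\,\mE^{x,y}\big[\Lambda(x,Y_1)\sfb^\eps_1\big]\big|\le CKV(y)\varpi^2.
\end{equation}
Moreover, $(\mE_s\|X_{s+\eps}-X_s\|_4^q)^{1/q}\le C_q\varpi$ for all $q<\infty$.
\end{lemma}

\begin{proof}
We work conditionally on $\cF_s$. For $r\in[0,1]$ put
$$
\Delta_r=X_{s+\eps r}-x,\qquad\tilde Y_r=Y_{s+\eps r},\qquad\vartheta_r=G(x+\Delta_r,\tilde Y_r)-G(x,\tilde Y_r),
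$$
and $\tilde W_r=\eps^{-1/2}(W^2_{s+\eps r}-W^2_s)+\int_0^r\vartheta_{r'}\dif r'$. By Girsanov's theorem there is an equivalent measure $\tilde\mP$ under which $\tilde W$ and the increments of $W^1$ are independent Wiener processes. We have $\dif\mP/\dif\tilde\mP=\cE_1$, where $\cE$ is the stochastic exponential of $\int\<\vartheta,\dif\tilde W\>$. Since $\vartheta$ is bounded, all moments of $\cE_r^{\pm1}$ are bounded.

Under $\tilde\mP$, the pair $(\tilde Y,\tilde W)$ solves \eqref{froz}, and it is independent of the increments of $W^1$. To see the independence, remove $G(x,\tilde Y)$ by a second change of measure. Then $(\tilde Y,\tilde W)$ and the density are functionals of one Wiener process independent of $W^1$.

Write $O(\varpi^i)$ for a quantity whose $L^q(\tilde\mP)$ norms are at most $C_q\varpi^i$ for all $q$, uniformly in $r$. The mild formulation and \eqref{bdg} give, under either measure,
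\begin{equation}\label{D1}
\|\Delta_r-\sfh(x)_r\|_4=O(\sqrt\eps),\qquad\|\Delta_r\|_4=O(\varpi).
\end{equation}
This proves the last assertion. Since $B$ and $\Sigma$ are Lipschitz in the slow variable and $\eps\le\varpi^2$, it follows that
\begin{equation}\label{D2}
\big\|\Delta_r-\sfh(x)_r-\sqrt\eps\,\sfb^\eps_r-\sfm_r\big\|=O(\varpi^2),\qquad\sfm_r=\int_s^{s+\eps r}S_{s+\eps r-s'}\Sigma(x,Y_{s'})\,\dif W^1_{s'}.
\end{equation}
Here $\sfb^\eps$ is built from $\tilde Y$. Next, $\|\vartheta_r\|\le C\|\Delta_r\|$ and $\|\vartheta_r-g_a(x,\tilde Y_r)\Delta_r\|\le C\|\Delta_r\|_4^2$. The equation $\cE_1=1+\int_0^1\cE_r\<\vartheta_r,\dif\tilde W_r\>$ therefore gives
\begin{equation}\label{D3}
\cE_r-1=O(\varpi),\qquad\cE_1-1-\int_0^1\<g_a(x,\tilde Y_r)\Delta_r,\dif\tilde W_r\>=O(\varpi^2).
\end{equation}

Now
$$
\mE_s\psi(X_{s+\eps},Y_{s+\eps})-P_1\psi(x,y)=\tilde\mE\big[\cE_1\psi(x+\Delta_1,\tilde Y_1)-\psi(x,\tilde Y_1)\big].
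$$
Estimate \eqref{b1} follows from \eqref{D1}, \eqref{D3} and \eqref{lyap}. By Taylor's formula, the right side equals
$$
\tilde\mE\Big[D\psi(x,\tilde Y_1)\Delta_1+\psi(x,\tilde Y_1)\int_0^1\<g_a(x,\tilde Y_r)\Delta_r,\dif\tilde W_r\>\Big]
$$
up to an error $C|\psi|_2V(y)\varpi^2$. Insert \eqref{D2}. The terms containing $\sfm$ have mean zero: reversing the sign of the increments of $W^1$ preserves their joint law with $(\tilde Y,\tilde W)$ and reverses the sign of $\sfm$. This proves \eqref{b2}.

For \eqref{b3}, note that $X_{s+\eps}-S_\eps x=\Delta_1-\sfh(x)_1$. By \eqref{D1} and \eqref{D3}, we may replace $\cE_1\Lambda(x+\Delta_1,\tilde Y_1)$ by $\Lambda(x,\tilde Y_1)$ at a cost $CKV(y)\varpi\sqrt\eps$. We then use \eqref{D2} in the same way.
\end{proof}

In what follows, for $t>0$ that is not a multiple of $\eps$, we write $n=\lfloor t/\eps\rfloor$ and $t_j=t-j\eps$. Thus $0<t_n<\eps$.

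\begin{lemma}\label{energy}
We have $\sup_T\{\mE\|X\|_{H^1}^2\}_T\le C$.
\end{lemma}

\begin{proof}
Let $m(t)=(\mE\|X_t\|^2)^{1/2}$. For fixed $\eps$ the coefficients are bounded, so $X$ is a variational solution and $\{\mE\|X\|_{H^1}^2\}_T<\infty$. It\^o's formula for $e^{\gamma t}\|X_t\|^2$ gives
\begin{equation}\label{en}
2\{\mE\|X\|_{H^1}^2\}_T\le C+\gamma\{m^2\}_T+C\{m\}_T+2\eps^{-1/2}\big\{|\mE\<B(X,Y),X\>|\big\}_T.
\end{equation}
Put $a_j=\mE\<B_j(X_{t_j},Y_{t_j}),X_{t_j}\>$. Since $t_n<\eps$, we have $m(t_n)\le C$, and so $|a_n|\le Ce^{-ct/\eps}$.

To compare $a_{j-1}$ with $a_j$, first replace the last factor $X_{t_{j-1}}$ by $X_{t_j}$. Then apply \eqref{b1} to $\psi=\<B_{j-1},z\>$ with $z=X_{t_j}$. This gives $|a_{j-1}-a_j|\le Ce^{-cj}\omega(t_j)(1+m(t_j))$. Hence, for every $\kappa>0$,
$$
\eps^{-1/2}|a_0|\le C\eps^{-1/2}e^{-ct/\eps}+\sum_{j=1}^ne^{-cj}\Big(C_\kappa\,\eps^{-1}\omega(t_j)^2+\kappa\big(1+m(t_j)^2\big)\Big).
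$$
By \eqref{shift} and Lemma \ref{osc}, the last term of \eqref{en} is at most $C_\kappa+C\kappa\{m^2\}_T$. Since $\alpha_1m^2\le\mE\|X\|_{H^1}^2$ and $\gamma\le\alpha_1/2$, all terms involving $m$ can be absorbed when $\kappa$ is small.
\end{proof}

\section{Diffusion approximation}

\subsection{A discrete Kolmogorov equation}

For $\delta>0$ consider the exponential Euler scheme for \eqref{lim},
$$
\hat X_{i+1}=S_\delta\big(\hat X_i+\delta\,\fb(\hat X_i)+\fs(\hat X_i)(\cW_{(i+1)\delta}-\cW_{i\delta})\big),
$$
and let $\cP_\delta$ be its transition operator. The coefficients are bounded and Lipschitz, so the usual Gronwall argument gives $\hat X_m\to\bar X_T$ in $L^2(\Omega;H)$ when $\delta=T/m$ and $m\to\infty$.

For a $k$-smooth function $w$, let $\|w\|_{(k)}$ be the least $K$ such that
$$
|D^jw(x)(h_1,\dots,h_j)|\le K\prod_{i}\|h_i\|_{p_i}\quad\text{for }1\le j\le k,\ \ p_i\in[2,\infty],\ \ \sum_i\frac1{p_i}=\frac12.
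$$

\begin{lemma}\label{kol}
Let $k=3$, or let $k=4$ and $b\equiv0$. There are $C,\lambda_1>0$, depending only on $L$ and the bounds in {\bf (A1)} and {\bf (A2)}, such that $\cP_\delta^m\varphi$ is $k$-smooth and
$$
\|\cP_\delta^m\varphi\|_{(k)}\le Ce^{(\lambda_1-\lambda)m\delta}[\varphi]_k.
$$
\end{lemma}

\begin{proof}
By \eqref{cb} and dominated convergence, composition with $\fb$ and $\fs$ preserves $k$ times continuous differentiability with values in $\bigcap_pL^p(\Omega\times\cO)$. So does stochastic integration, by \eqref{bdg}. Hence $\hat X_m$ is a $k$-smooth function of its starting point.

Fix $j\le k$, directions $h_1,\dots,h_j$ and exponents $p_i$. For nonempty $I\subset\{1,\dots,j\}$, let $\eta^I_m$ be the derivative of $\hat X_m$ in the directions $(h_i)_{i\in I}$. Then $\eta^{\{i\}}_0=h_i$, $\eta^I_0=0$ for $|I|\ge2$, and
$$
\eta^I_m=S_{m\delta}\eta^I_0+\sum_{i<m}S_{(m-i)\delta}\big[\delta\,\zeta^I_i(\fb)+\zeta^I_i(\fs)(\cW_{(i+1)\delta}-\cW_{i\delta})\big].
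$$
Here $\zeta^I_i(\fc)=\sum_\pi D^{|\pi|}\fc(\hat X_i)\big((\eta_i^{I'})_{I'\in\pi}\big)$, and $\pi$ runs over the partitions of $I$. Put
$$
\frac1{p_I}=\sum_{i\in I}\frac1{p_i},\qquad q_I=\frac{2k}{|I|},\qquad z^I_m=e^{2\lambda m\delta}\|\eta^I_m\|_{p_I,q_I}^2.
$$
We use \eqref{heat}, \eqref{bdg}, \eqref{hold} and \eqref{cb}. In the drift we apply the Cauchy--Schwarz inequality against the factor $e^{-\alpha_1(m-i)\delta}$. Since $e^{2\lambda i\delta}\le e^{2|\pi|\lambda i\delta}$, we obtain
$$
z^I_m\le Cz^I_0+C\delta\sum_{i<m}\sum_\pi\prod_{I'\in\pi}z^{I'}_i,
$$
with $C$ independent of $\lambda$. Gronwall's lemma and induction on $|I|$ give $z^I_m\le Ce^{Cm\delta}\prod_{i\in I}\|h_i\|_{p_i}^2$. Finally, the chain rule gives
$$
|D^j\cP_\delta^m\varphi(x)(h)|\le[\varphi]_k\sum_\pi\mE N\big((\eta^I_m)_{I\in\pi}\big),
$$
and \eqref{hold} completes the proof.
\end{proof}

\subsection{Weak fluctuation estimates}

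Set $M(s)=\omega(s)^2+\eps\,\mE\|X_s\|_{H^1}^2$ for $s>0$, and $M(s)=1$ for $s\le0$. Define
$$
\cM(t)=\sum_{j\ge0}e^{-cj}M(t-j\eps).
$$
The rate $c$ in this definition will be decreased finitely many times. By Lemmas \ref{osc} and \ref{energy} and by \eqref{shift},
\begin{equation}\label{Mint}
\{\cM\}_T\le\sum_{j\ge0}e^{-cj}\big(j\eps+Ce^{\gamma j}\eps\big)\le C\eps\qquad\text{for all }T.
\end{equation}
We shall repeatedly use that $\sqrt\eps\,\omega\le M$, that $e^{-cn}\le C\cM(t)$, and that $\sum_ke^{-ck}\cM(t_k)\le C\cM(t)$ after decreasing $c$ on the right. For $|\psi|_2<\infty$ put
$$
\cH\psi(x)=\int_0^\infty\!\!\int_HD(R_r\psi)(x,y)B(x,y)\,\mu^x(\dif y)\,\dif r.
$$

\begin{lemma}\label{fluc}
For every $t>0$ that is not a multiple of $\eps$,
\begin{align}
\big|\mE(\psi-\bar\psi)(X_t,Y_t)\big|&\le C|\psi|_1\,\eps^{-1/2}\cM(t),\label{f1}\\
\big|\mE(\psi-\bar\psi)(X_t,Y_t)-\sqrt\eps\,\mE\cH\psi(X_t)\big|&\le C|\psi|_2\,\cM(t).\label{f2}
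\end{align}
\end{lemma}

\begin{proof}
Let $\psi_r=R_r\psi$. Then $\psi_0=\psi-\bar\psi$ and $P_1\psi_k=\psi_{k+1}$, so
\begin{equation}\label{tele}
\mE\psi_0(X_t,Y_t)=\mE\psi_n(X_{t_n},Y_{t_n})+\sum_{k<n}\mE\big[\psi_k(X_{t_k},Y_{t_k})-P_1\psi_k(X_{t_{k+1}},Y_{t_{k+1}})\big].
\end{equation}
By \eqref{Rn} and \eqref{b1}, this is at most $C|\psi|_1\big(e^{-cn}+\sum_{k<n}e^{-ck}\omega(t_{k+1})\big)$ in absolute value. This proves \eqref{f1}.

For \eqref{f2}, assume that $|\psi|_2=1$ and $\cM(t)<\infty$. Define
$$
\Gamma^\eps_k(x,y)=\mathcal J\psi_k(x,y)[\sfb^\eps],\qquad\Lambda_k(x,y)z=\mathcal J\psi_k(x,y)[\sfh(z)].
$$
By \eqref{tele} and \eqref{b2},
\begin{equation}\label{exp}
\mE\psi_0(X_t,Y_t)=\sum_{k<n}\mE\big[\sqrt\eps\,\Gamma^\eps_k(X_s,Y_s)+\Lambda_k(X_s,Y_s)X_s\big]\Big|_{s=t_{k+1}}+O(\cM(t)).
\end{equation}

To see how these functions depend on $x$, write \eqref{resp} as an expectation for $Z$, using \eqref{gir}. The density is Lipschitz in $x\in H$ with values in every $L^q(\Omega)$. The path $\sfb^\eps$ is bounded in $L^\infty$ and Lipschitz in $x$ with values in $H$. Also $\|(g_a(x,y)-g_a(x',y))h\|\le C\|x-x'\|_4\|h\|_4$. Lastly, by the spectral theorem, $\|(S_\tau-1)z\|$ increases with $\tau$. With \eqref{Rn}, these facts give $|\Gamma^\eps_k|_1+|\Gamma^0_k|_1\le Ce^{-ck}$ and
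\begin{equation}\label{Lb}
|\Lambda_k(x,y)z|\le Ce^{-ck}V(y)\|(S_\eps-1)z\|,\qquad|\Lambda_kz|_1\le Ce^{-ck}\sup_{\tau\le\eps}\|(S_\tau-1)z\|_4.
\end{equation}

We need two identities. First, let $h_r=\int_0^r\dot h_{r'}\dif r'$, where $\dot h$ is adapted and $\|\dot h_r\|$ has a deterministic integrable bound. The stochastic Fubini theorem, the Markov property at time $r$ and \eqref{first} give
\begin{equation}\label{id1}
\mathcal J\psi_k(x,y)[h]=\int_0^1\mE^{x,y}\big[D\psi_{k+1-r}(x,Y_r)\dot h_r\big]\dif r.
\end{equation}
Second, let $\mE^{x,\mu}$ refer to the stationary frozen process. If $\ell(y)$ is a linear functional on $H$ of norm at most $CV(y)$, then symmetry gives
\begin{equation}\label{id2}
\mE^{x,\mu}\big[\ell(Y_{r+\theta})B(x,Y_r)\big]=\int_H\ell(y)B_\theta(x,y)\,\mu^x(\dif y).
\end{equation}

\emph{Step 1: the terms $\Gamma^\eps_k$.} By \eqref{f1}, replacing $\Gamma^\eps_k$ by $\bar\Gamma^\eps_k$ in \eqref{exp} costs $C\sum_ke^{-ck}\cM(t_{k+1})$. We claim that
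\begin{equation}\label{claim}
|\bar\Gamma^\eps_k(x)-\bar\Gamma^0_k(x)|\le Ce^{-ck}\sqrt\eps\,(1+\|x\|_{H^1}).
\end{equation}
With $K_\theta=S_{\eps\theta}-1$, the difference is the integral over $r'\in(0,1)$ of
$$
\mE^{x,\mu}\Big[D\psi_k(x,Y_1)K_{1-r'}B(x,Y_{r'})+\psi_k(x,Y_1)\int_{r'}^1\<g_a(x,Y_r)K_{r-r'}B(x,Y_{r'}),\dif W_r\>\Big].
$$
By \eqref{id2} and \eqref{sp1}, the first term is at most $Ce^{-ck}\sqrt\eps\,(1-r')^{-1/4}(1+\|x\|_{H^1})$.

Split the stochastic integral into the intervals $[r'+\theta,r'+2\theta]$, where $\theta=2^{-i}(1-r')$ and $i\ge1$. By the Markov property at time $r'+\theta$, one such interval contributes $\mE^{x,\mu}[\ell(Y_{r'+\theta})B(x,Y_{r'})]$. Here $\ell(y)$ is linear, and the It\^o isometry gives
$$
|\ell(y)z|\le Ce^{-ck}V(y)\sqrt\theta\,\|K_{2\theta}z\|.
$$
By \eqref{id2} and \eqref{sp1}, this contribution is at most $Ce^{-ck}\sqrt\eps\,\theta^{1/4}(1+\|x\|_{H^1})$. Summing over $i$ and integrating over $r'$ proves \eqref{claim}.

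By \eqref{id1}, $\sum_{k\ge0}\bar\Gamma^0_k=\cH\psi$. Moreover $|\bar\Gamma^0_k|_1\le Ce^{-ck}$, and Lemma \ref{block} gives $\mE\|X_t-X_{t_{k+1}}\|_4\le C\sum_{j=1}^{k+1}\omega(t_j)$. Altogether,
$$
\sqrt\eps\sum_{k<n}\mE\Gamma^\eps_k(X_{t_{k+1}},Y_{t_{k+1}})=\sqrt\eps\,\mE\cH\psi(X_t)+O(\cM(t)).
$$
It remains to show that the terms $\Lambda_k$ in \eqref{exp} add up to $O(\cM(t))$.

\emph{Step 2: the mean of $\Lambda_k$.} Differentiate the identity $\int\psi_\theta(x,y)e^{2U(x,y)}\mu_0(\dif y)=0$ in $x$, and use the symmetry of $R^x_{1-r}$. This gives
$$
\int_HD\psi_{k+1-r}\,h\,\dif\mu^x=-2\int_H\psi_{k+1-r}\<U_a,h\>\,\dif\mu^x=-2\int_H\psi_k\<R_{1-r}U_a,h\>\,\dif\mu^x.
$$
Let $x\in H^1_0$. Apply \eqref{id1} to $\sfh(x)$, whose derivative is $\eps A_\lambda S_{\eps r}x$. For $z\in H^1_0$ we have $|\<z,A_\lambda S_{\eps r}x\>|\le C\|z\|_{H^1}\|x\|_{H^1}$. Hence \eqref{sp2} yields
$$
|\bar\Lambda_k(x)x|\le Ce^{-ck}\eps\,(1+\|x\|_{H^1})\|x\|_{H^1}\int_0^1(1-r)^{-1/2}\dif r.
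$$
So the means contribute at most $C\sum_ke^{-ck}M(t_{k+1})\le C\cM(t)$.

\emph{Step 3: the centered part of $\Lambda_k$.} For fixed $z$, put $\Lambda_{k,j}z=R_j(\Lambda_kz)$. By \eqref{dec} and \eqref{Rn}, $\Lambda_{k,j}$ satisfies \eqref{Lb} with $e^{-c(k+j)}$ in place of $e^{-ck}$. For $0\le j\le n-k-1$ let
$$
a_{k,j}=\mE\big[\Lambda_{k,j}(X_s,Y_s)S_{j\eps}X_s\big]\Big|_{s=t_{k+j+1}}.
$$
We must bound $\sum_{k<n}a_{k,0}$. The last term of each sequence satisfies $|a_{k,n-k-1}|\le Ce^{-cn}\omega(t_n)$, and these terms add up to $O(\cM(t))$. With $s=t_{k+j+2}$,
\begin{align*}
a_{k,j}-a_{k,j+1}={}&\mE\Big[\big(\Lambda_{k,j}(X_{s+\eps},Y_{s+\eps})-\Lambda_{k,j+1}(X_s,Y_s)\big)S_{(j+1)\eps}X_s\Big]\\
&+\mE\Big[\Lambda_{k,j}(X_{s+\eps},Y_{s+\eps})S_{j\eps}(X_{s+\eps}-S_\eps X_s)\Big].
\end{align*}
For the first expectation, apply \eqref{b1} to $\Lambda_{k,j}z$ with $z=S_{(j+1)\eps}X_s$. Since $\sup_{\tau\le\eps}\|(S_\tau-1)z\|_4\le\varpi_s$, this expectation is $O(e^{-c(k+j)}M(s))$.

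By \eqref{b3}, the second expectation equals $\sqrt\eps\,\mE\Gamma_{k,j}(X_s,Y_s)$ up to an error of the same size, where
$$
\Gamma_{k,j}(x,y)=\mE^{x,y}\big[\Lambda_{k,j}(x,Y_1)S_{j\eps}\sfb^\eps_1\big].
$$
As for $\Gamma_k^\eps$, we have $|\Gamma_{k,j}|_1\le Ce^{-c(k+j)}$. So by \eqref{f1} we may replace $\Gamma_{k,j}$ by its mean, at a cost $Ce^{-c(k+j)}\cM(s)$. Finally, \eqref{id2}, \eqref{Lb} and \eqref{sp1} give
\begin{align*}
|\bar\Gamma_{k,j}(x)|&=\Big|\int_0^1\!\!\int_H\Lambda_{k,j}(x,y)S_{(j+\theta)\eps}B_\theta(x,y)\,\mu^x(\dif y)\,\dif\theta\Big|\\
&\le Ce^{-c(k+j)}\sqrt\eps\,(1+\|x\|_{H^1})\int_0^1\theta^{-3/4}\dif\theta.
\end{align*}
Therefore $|a_{k,j}-a_{k,j+1}|\le Ce^{-c(k+j)}\cM(t_{k+j+2})$. Summing over $k$ and $j$ proves \eqref{f2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the generators.} For $\|w\|_{(3)}<\infty$ define
$$
\phi_w=Dw(x)B(x,y),\qquad\chi_w=Dw(x)F(x,y)+\frac12\sum_iD^2w(x)\big(\Sigma(x,y)q_i,\Sigma(x,y)q_i\big).
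$$
Then $\bar\phi_w=0$ and $R_r\phi_w=Dw\,B_r$. Hence
$$
\cH\phi_w=\overline{D^2w(B,\Psi)}+Dw\,\overline{D\Psi\,B}.
$$
By \eqref{cov} it follows that
\begin{equation}\label{gen}
Dw(x)\fb(x)+\tfrac12\mE\,D^2w(x)\big(\fs(x)\cW_1,\fs(x)\cW_1\big)=\bar\chi_w(x)+\cH\phi_w(x).
\end{equation}
Indeed, the second order terms agree when $D^2w(x)$ is replaced by a symmetric form of finite rank. The general case follows by composing this bounded form on $L^4\times L^4$ with averaging over dyadic subintervals and passing to the limit.

We estimate these functions with \eqref{cb}, placing the factors $B$, $F$ and $\Sigma q_i$ in $L^\infty$. For example, $|D^3w(B,h,h')|\le C\|w\|_{(3)}\|h\|_4\|h'\|_4$. This gives
\begin{equation}\label{nb}
|\phi_w|_2+|\chi_w|_1\le C\|w\|_{(3)},\qquad|\chi_w|_2\le C\|w\|_{(4)}.
\end{equation}
Let
$$
\mathcal D_w(s)=\mE\big[\eps^{-1/2}\phi_w(X_s,Y_s)-\cH\phi_w(X_s)+(\chi_w-\bar\chi_w)(X_s,Y_s)\big].
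$$
Apply \eqref{f2} to $\phi_w$ and \eqref{f1} to $\chi_w$. For almost every $s$ we obtain
\begin{equation}\label{D}
|\mathcal D_w(s)|\le C\|w\|_{(3)}\,\eps^{-1/2}\cM(s).
\end{equation}
If $b\equiv0$, then $\phi_w=0$ and $\cH=0$. Applying \eqref{f2} to $\chi_w$ then gives
\begin{equation}\label{D'}
|\mathcal D_w(s)|\le C\|w\|_{(4)}\,\cM(s).
\end{equation}

\emph{Step 2: replacement.} Fix $\eps$ and $T$. Let $\delta=T/m$ and $w_i=\cP_\delta^{m-i}\varphi$. Then
$$
\mE\varphi(X_T)-\cP_\delta^m\varphi(x_0)=\sum_{i<m}\mE\big[w_{i+1}(X_{(i+1)\delta})-\cP_\delta w_{i+1}(X_{i\delta})\big].
$$
Write $t=i\delta$ and $w=w_{i+1}$. By Lemma \ref{kol}, $\|w\|_{(3)}$ is bounded uniformly in $i$ and $m$. Expand both terms to second order at $S_\delta X_t$. By \eqref{bdg}, both increments have all moments of order $\sqrt\delta$ in $L^6$. Up to errors $O(\delta^{3/2})$, whose constants may depend on $\eps$, we get
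\begin{align*}
\mE w(X_{t+\delta})-\mE w(S_\delta X_t)&=\int_t^{t+\delta}\mE\Big[Dw\,S_\theta(F+\eps^{-1/2}B)+\frac12\sum_lD^2w(S_\theta\Sigma q_l,S_\theta\Sigma q_l)\Big]\dif s,\\
\mE\cP_\delta w(X_t)-\mE w(S_\delta X_t)&=\delta\,\mE\Big[Dw\,S_\delta\fb(X_t)+\frac12D^2w\big(S_\delta\fs(X_t)\cW_1,S_\delta\fs(X_t)\cW_1\big)\Big].
\end{align*}
Here $\theta=t+\delta-s$, the derivatives of $w$ are taken at $S_\delta X_t$, the coefficients $F,B,\Sigma$ are taken at $(X_s,Y_s)$, and $\cW$ is independent of $X$.

Now replace $S_\theta$ and $S_\delta$ by the identity, and $S_\delta X_t$ and $X_t$ by $X_s$. The resulting error in the integrand is bounded, and it tends to zero for each $s>0$ as $\delta\to0$. This follows from the strong continuity of $S$ on $L^2$ and $L^4$, the continuity in probability of $X$ on $(0,\infty)$ with values in $L^6$, the bounds \eqref{cb}, and the uniform bound on $\|w\|_{(3)}$. The coefficients $F,B,\Sigma$ stay evaluated at $(X_s,Y_s)$, so no continuity in the fast variable is used. By \eqref{gen} and dominated convergence,
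$$
\big|\mE\varphi(X_T)-\mE\varphi(\bar X_T)\big|\le\limsup_{m\to\infty}\sum_{i<m}\int_{i\delta}^{(i+1)\delta}|\mathcal D_{w_{i+1}}(s)|\,\dif s.
$$
Put $\lambda_*=\lambda_1+1$, and recall that $\gamma\le1$. By \eqref{D} and Lemma \ref{kol}, the right side is at most
$$
C[\varphi]_3\,\eps^{-1/2}\int_0^Te^{(\lambda_1-\lambda)(T-s)}\cM(s)\,\dif s\le Ce^{(\lambda_*-\lambda)^+T}[\varphi]_3\,\eps^{-1/2}\{\cM\}_T.
$$
Now \eqref{Mint} gives \eqref{half}. Using \eqref{D'} in place of \eqref{D} gives \eqref{one}.

\emph{Step 3: optimality.} Take $f=g=\sigma=0$, $b(a,z)=\operatorname{sgn}z$, $y_0=e_1$ and $\varphi(x)=\<x,e_1\>$. Then $B$ does not depend on $x$, and $\fb=0$. The Gaussian variable $Z_r(\xi)$ has the positive mean $e^{-\alpha_1r}e_1(\xi)$, so $\<B_r(y_0),e_1\>>0$ for all $r$. For $\eps\le t$,
\begin{align*}
\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)&=\sqrt\eps\int_0^{t/\eps}e^{-(\alpha_1+\lambda)(t-\eps r)}\<B_r(y_0),e_1\>\,\dif r\\
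&\ge\sqrt\eps\,e^{-(\alpha_1+\lambda)t}\int_0^1\<B_r(y_0),e_1\>\,\dif r.
\end{align*}
If we exchange the roles of $f$ and $b$, the error is multiplied by $\sqrt\eps$. So both orders are attained. \qed

\begin{proof}[Proof of Corollary \ref{wass}]
Write $E=e^{(\lambda_*-\lambda)^+t}$ and $z=S_tx_0$. Let $\pi_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. Since $\fb$ and $\fs$ are bounded, the mild formulation gives $\mE\|(1-\pi_m)(\bar X_t-z)\|\le C/m$. The function
$$
x\mapsto\big(m^{-2}+\|(1-\pi_m)(x-z)\|^2\big)^{1/2}
$$
has its first three derivatives bounded by $Cm^2$. So \eqref{half} gives
$$
\mE\|(1-\pi_m)(X^\eps_t-z)\|\le C/m+CEm^2\sqrt\eps.
$$
Let $\varphi$ be $1$-Lipschitz, and let $\zeta$ be a standard Gaussian vector in $\pi_mH$. Set
$$
\varphi_m(x)=\mE\varphi\big(z+\pi_m(x-z)+m^{-3/2}\zeta\big).
$$
Then $|\varphi_m(x)-\varphi(x)|\le\|(1-\pi_m)(x-z)\|+1/m$, and Gaussian integration by parts gives $[\varphi_m]_3\le Cm^3$. Applying \eqref{half} to $\varphi_m$, we find
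$$
|\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)|\le C/m+CEm^3\sqrt\eps.
$$
Take $m=\lceil\eps^{-1/8}\rceil$ and use Kantorovich--Rubinstein duality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} S. Athreya, O. Butkovsky, K. L\^e and L. Mytnik, Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. Comm. Pure Appl. Math. 77 (2024).

\bibitem{Br1} C.-E. Br\'ehier, Strong and weak order in averaging for SPDEs. arXiv:1202.2708.

\bibitem{Br2} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component. arXiv:1810.06448.

\bibitem{BL} C.-E. Br\'ehier and Z. Lei, Strong and weak rates of convergence in the Smoluchowski--Kramers approximation for stochastic partial differential equations. arXiv:2604.14752.

\bibitem{Ce} S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations. Ann. Appl. Probab. 19 (2009), 899--948.

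\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations. Probab. Theory Related Fields 144 (2009).

\bibitem{CZ} S. Cerrai and Y. Zhu, Averaging principle for slow-fast systems of stochastic PDEs with rough coefficients. arXiv:2212.14552.

\bibitem{CDGOS} D. Crisan, P. Dobson, B. Goddard, M. Ottobre and I. Souttar, Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability. Preprint (2022).

\bibitem{DZ} G. Da Prato and J. Zabczyk, Ergodicity for Infinite Dimensional Systems. Cambridge University Press, 1996.

\bibitem{dF} F. de Feo, The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces. arXiv:2203.17071.

\bibitem{EM} N. El Karoui and S. M\'el\'eard, Martingale measures and stochastic calculus. Probab. Theory Related Fields 84 (1990).

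\bibitem{GSX} Y. Ge, X. Sun and Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise. arXiv:2101.09076.

\bibitem{GP} I. Gy\"ongy and E. Pardoux, On quasi-linear stochastic partial differential equations. Probab. Theory Related Fields 94 (1993).

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains. In: Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. Probab. Theory Related Fields 149 (2011).

\bibitem{K} R. Z. Khasminskii, On the principle of averaging the It\^o stochastic differential equations. Kybernetika 4 (1968), 260--279.

\bibitem{Ku} T. G. Kurtz, Semigroups of conditioned shifts and approximation of Markov processes. Ann. Probab. 3 (1975).

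\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type. American Mathematical Society, 1968.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems. In: Papers from the Duke Turbulence Conference, 1977.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2. Ann. Probab. 31 (2003), 1166--1192.

\bibitem{RX} M. R\"ockner and L. Xie, Diffusion approximation for fully coupled stochastic differential equations. arXiv:2008.04817.

\bibitem{RXY} M. R\"ockner, L. Xie and L. Yang, Asymptotic behavior of multiscale stochastic partial differential equations. arXiv:2010.14897.

\bibitem{SXX} X. Sun, L. Xie and Y. Xie, Averaging principle for slow-fast stochastic partial differential equations with H\"older continuous coefficients. arXiv:1910.03360.

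\bibitem{XY} L. Xie and L. Yang, Diffusion approximation for multi-scale stochastic reaction-diffusion equations. arXiv:2101.03917. Our references are to the arXiv version.

\bibitem{XZ} L. Xie and X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

\end{thebibliography}

\end{document}
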